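\documentclass[]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^+}
\newcommand{\Sm}{\mathbb{S}^-}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{An optimal bound for the effective conductivity of a three-dimensional composite with non-ideal contact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} We consider a periodic composite in $\R^3$ whose two isotropic phases are separated by an interface with thermal resistance. We prove a lower bound for the effective conductivity which depends on the geometry only through the volume fraction and the specific area of the interface. It holds at every concentration and extends the Hashin--Shtrikman bound. If one phase is an ideal conductor, the bound is optimal for all values of the volume fraction, of the area, and of the resistance. For a finite contrast $k$ it is optimal up to $O(1/k)$, and exactly optimal when the resistance exceeds an explicit threshold. The main tool is an integral inequality for a truncated determinant, which we prove by solving a constrained Monge--Amp\`ere equation.

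\vspace{11pt}

\noindent
{\bf AMS:} 74Q20; 35B27; 35J96; 49J45; 74E30

\section{Introduction}\label{introd}

A common way to improve a poor heat conductor is to fill it with particles of a good one. The gain is limited by the thermal (Kapitza) resistance of the interface, across which the temperature jumps in proportion to the normal heat flux. The effective conductivity then depends on the amount of interface as well as on the amount of filler. Dalla Riva and Musolino \cite{DaMu} described it for a periodic array of small inclusions of a given shape. Our purpose is to find how small it can be when the shapes and the concentration are arbitrary.

Let $Q\equiv\Pi_{i=1}^3]0,q_{ii}[$ be a periodicity cell and let $\mathbb T$ be the corresponding torus. Let $\Sp$ be a periodic open subset of $\R^3$ with Lipschitz boundary $\Gamma\neq\emptyset$ and outward unit normal $\nu$, and let $\Sm\equiv\R^3\setminus\mathrm{cl}\,\Sp$. Neither set is assumed to be connected. When we integrate over periodic sets, we regard them as subsets of $\mathbb T$. We denote by
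\[
m\equiv\frac{1}{|Q|}\int_{\Sm}dx\,,\qquad s\equiv\frac1{|Q|}\int_\Gamma d\sigma
\]
the volume fraction of the matrix $\Sm$ and the specific area of the interface. We take conductivities $0<\lambda^-\leq\lambda^+\leq+\infty$, with $\lambda^-$ finite, and an interfacial resistivity $\rho\in]0,+\infty[$. If $\lambda^+$ is finite, the temperature produced by a unit mean gradient in the $j$-th direction solves
\begin{equation}\label{bvp}
\left\{
\begin{array}{ll}
\Delta u_j^\pm=0&\text{in }\mathbb S^\pm\,,\\
u_j^\pm-x_j\ \text{is periodic}\,,\\
\lambda^-\partial_\nu u_j^-=\lambda^+\partial_\nu u_j^+=\frac1\rho(u_j^--u_j^+)&\text{on }\Gamma\,,
\end{array}
\right.
\end{equation}
and the mean of $\lambda^\pm\nabla u_j^\pm$ is the $j$-th column of the effective conductivity matrix $\lambda^{\mathrm{eff}}$ (cf.~\cite{DaMu}). We treat the three problems together, in variational form.

\begin{definition}\label{def}
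Let $t>0$. Let $\mathcal A_t$ be the set of pairs $U=(U^+,U^-)$ such that $U^\pm-tx$ is a periodic map of class $H^1$ from $\mathbb S^\pm$ to $\R^3$. Let $[U]\equiv U^--U^+$ on $\Gamma$. We set
\[
\mathcal E[U]\equiv\frac1{|Q|}\Bigl(\lambda^+\int_{\Sp}|DU^+|^2dx+\lambda^-\int_{\Sm}|DU^-|^2dx+\frac1\rho\int_\Gamma|[U]|^2d\sigma\Bigr)\,,\qquad
\lambda^*\equiv\frac{1}{3t^2}\inf_{\mathcal A_t}\mathcal E\,.
\]
If $\lambda^+=+\infty$, the first term is $0$ when $DU^+=0$ and $+\infty$ otherwise.
\end{definition}

The number $\lambda^*$ does not depend on $t$. Since \eqref{bvp} is the Euler--Lagrange system of $\mathcal E$, we have $\lambda^*=\frac13\tr\lambda^{\mathrm{eff}}$. For an isotropic composite, $\lambda^*$ is just the effective conductivity. We ask the following.
\begin{equation}\label{question}
\text{What is the least value of $\lambda^*$ which is compatible with given $m$ and $s$?}
\end{equation}
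The answer involves the dimensionless parameters
\[
k\equiv\lambda^+/\lambda^-\in[1,+\infty]\,,\qquad r\equiv\lambda^-\rho s/3\,.
\]

For perfect contact, question \eqref{question} was settled by Hashin and Shtrikman \cite{HS}. For $\rho>0$, the formula in general use is the Maxwell-type approximation of Hasselman and Johnson \cite{HJ} for spheres. Rigorous bounds are due to Torquato and Rintoul \cite{TR} and to Lipton and Vernescu \cite{LV} (see also Lipton and Talbot \cite{LT}). They require further information on the geometry, such as correlation functions or the conductivity of the same composite with insulating inclusions. The only general lower bound in terms of $m$ and $s$ of which we are aware is the one given by a constant trial flux (cf.~\cite{LV}),
\begin{equation}\label{wiener}
\frac{\lambda^*}{\lambda^-}\geq\Bigl(m+\frac{1-m}{k}+r\Bigr)^{-1}\,.
\end{equation}

A resistive interface is a limit of thin layers of a poor conductor. Thus \eqref{question} is a degenerate case of the problem of three phases, in the range where the Hashin--Shtrikman bound ceases to be optimal (cf.~Milton \cite{Mi}). In the plane, and with an ideal conductor among the phases, that problem was solved by Nesi \cite{Ne} and Cherkaev \cite{Ch} (see also Gibiansky and Sigmund \cite{GS}, Cherkaev and Zhang \cite{CZ}). Their bounds use the positivity of the Jacobian of the temperature fields, which fails in space by a result of Briane, Milton, and Nesi \cite{BMN}. The work closest to ours is the recent preprint of Cherkaev and Gibiansky \cite{CG} on three-material composites with an ideal conductor, in the plane and in space. We do not use its results, and we have not compared the thin layer limit of its formulas with ours. From this line of work we take the idea of a null Lagrangian which lies below the energy only on positive matrices, and the type of the extremal structures. We modify the null Lagrangians so that no information on the sign of the field is needed.

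To state our answer to \eqref{question}, for $p\in[1/3,1]$ we set
\begin{equation}\label{par}
\begin{gathered}
y\equiv\min\Bigl\{1,\tfrac18\bigl(p+\sqrt{p^2+8p}\bigr)^2\Bigr\}\,,\qquad\alpha\equiv\frac1y-1\,,\\
\beta\equiv\frac{1-(1+2\alpha)p}{p^2}\,,\qquad\gamma\equiv4p-(1+2\alpha)p^2\,,
\end{gathered}
\end{equation}
and then we set
\begin{equation}\label{B}
\begin{gathered}
b_k(p,t)\equiv\frac2t-2\alpha-\frac23\beta t-\frac1{t^2}\Bigl(\frac{\gamma m}{3}+\frac{1-m}{k+2\alpha}+r\Bigr)\,,\\
B_k(m,r)\equiv\sup\bigl\{b_k(p,t):\ p\in[1/3,1],\ t>0\bigr\}\,.
\end{gathered}
\end{equation}
We prove that
\[
\lambda^*\geq\lambda^-B_k(m,r)\qquad\text{for every geometry}
\]
(Theorem \ref{thm:lower}). The choice $p=1$ gives \eqref{wiener}. The choice $p=1/3$ gives
\[
\frac{1}{\lambda^*+2\lambda^-}\leq\frac{m}{3\lambda^-}+\frac{1-m}{\lambda^++2\lambda^-}+\frac{\rho s}{3}\,,
\]
which is the Hashin--Shtrikman inequality with one additional term.

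We then prove that {\em for $k=+\infty$ the bound is optimal for all $m\in]0,1[$ and $r>0$}, even among isotropic dispersions of disjoint particles (Theorem \ref{thm:opt}). If $r_1\equiv m^{1/3}-m$ and if $\theta_0\in]0,1[$ solves $\theta_0^2(4-\theta_0)=3m$, then
\begin{equation}\label{explicit}
B_\infty(m,r)=\left\{
\begin{array}{ll}
(m+r)^{-1}&\text{if }r\geq r_1\,,\\[2pt]
m^{1/3}+(1-m^{2/3})^2/r&\text{if }(2-\sqrt2)r_1\leq r\leq r_1\,,\\[2pt]
3(m+3r)^{-1}-2&\text{if }3r\leq\theta_0-m\,.
\end{array}
\right.
\end{equation}
For the remaining values of $r$, the supremum in \eqref{B} is attained with $p\leq2-\sqrt2$. The last line of \eqref{explicit} is strictly smaller than the Hasselman--Johnson value, which is obtained from it by replacing $r$ with $r(1-m)/(1-m+2r)$. Thus, unlike in the case of perfect contact, the formula for spheres is not a bound.

For finite $k$ our answer is partial. The bound is optimal up to an explicit error of order $1/k$. It is exactly optimal if $r\geq(1-1/k)r_1$, and this is precisely the range in which \eqref{wiener} cannot be improved (Theorem \ref{thm:finite}).

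The plan of the paper is the following. In \S\ref{nota} we fix the notation. In \S\ref{quad} and \S\ref{cubic} we prove two integral inequalities, and in \S\ref{alg} we compare their integrands with the energy. In \S\ref{lower} we deduce the lower bound. In \S\ref{constr} we construct the extremal composites, and in \S\ref{opt} we answer question \eqref{question}. In \S\ref{conrem} we return to the dilute limit and list some open problems.

\section{Some notation}\label{nota}

By replacing $(\lambda^+,\lambda^-,\rho)$ with $(k,1,\lambda^-\rho)$, we assume in all the proofs that $\lambda^-=1$. We write $\langle f\rangle\equiv|Q|^{-1}\int_{\mathbb T}f\,dx$, $\langle f\rangle_\Gamma\equiv|Q|^{-1}\int_\Gamma f\,d\sigma$, and $a_+\equiv\max\{a,0\}$. The symbol $\mathcal C_t$ stands for the set of maps $U\in C^\infty(\R^3,\R^3)$ such that $U-tx$ is periodic, and $e(U)$ for the symmetric part of $DU$. If $U\in\mathcal A_t$, then $DU$ and $e(U)$ are computed separately in the two phases.

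Let $\Sym$ be the space of real symmetric $3\times3$ matrices, with $E:H\equiv\tr(EH)$ and $|E|^2\equiv E:E$. The symmetric part of $a\otimes\nu$ is $a\odot\nu$. The eigenvalues of $E$ are $e_1\geq e_2\geq e_3$, and those of $H$ are $h_1\geq h_2\geq h_3$. We set
\[
S_2(E)\equiv e_1e_2+e_1e_3+e_2e_3\,,\qquad{\det}_+E\equiv(e_1)_+(e_2)_+(e_3)_+\,,
\]
\[
X\equiv\tr E\,,\qquad Z\equiv\sqrt{3/2}\,\bigl(E-\tfrac13XI\bigr)\,,\qquad Y\equiv|Z|\,.
\]
Then
\begin{equation}\label{XY}
3|E|^2=X^2+2Y^2\,,\qquad3S_2(E)=X^2-Y^2\,,\qquad3e_3\geq X-2Y\,.
\end{equation}
In particular, $Y\leq X$ if $E\geq0$. By $I_j$ we mean any diagonal matrix with $j$ diagonal entries equal to $1$ and the others equal to $0$.

We also record some properties of the parameters in \eqref{par}. Let $p_*\equiv2-\sqrt2$. If $p\leq p_*$, then $w\equiv(p+\sqrt{p^2+8p})/4$ belongs to $[1/2,1/\sqrt2]$ and $y=2w^2=(1+w)p$. Hence $(1+2\alpha)p=2-2w$, and
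\begin{equation}\label{par1}
\beta p^2=2w-1\,,\qquad\gamma=2y\,,\qquad3p\leq2y\qquad\text{if }p\leq p_*\,.
\end{equation}
On the other hand,
\begin{equation}\label{par2}
y=1\,,\qquad\alpha=0\,,\qquad\beta p^2=1-p\,,\qquad\gamma\geq2\qquad\text{if }p\geq p_*\,.
\end{equation}
In both cases $p\leq y$, $1\leq2y\leq\gamma$, and $0\leq\alpha\leq1$. If $1/3<p<1$, then $\beta>0$ and $\alpha<1$. The triple $(\alpha,\beta,\gamma)$ equals $(1,0,1)$ at $p=1/3$ and $(0,0,3)$ at $p=1$.

\section{A truncated quadratic null Lagrangian}\label{quad}

For $\ell>0$ and $E\in\Sym$ we set
\[
\mathcal P_\ell(E)\equiv\left\{
\begin{array}{ll}
S_2(E)&\text{if }|X-\ell|+Y\leq\ell\,,\\[2pt]
\frac{2\ell}{3}(X-Y)&\text{otherwise}\,.
\end{array}
\right.
\]
The function $M\equiv3(S_2-\mathcal P_\ell)$ equals $0$ in the first case and $(X-\ell)^2-(Y-\ell)^2$ in the second. Therefore $\mathcal P_\ell$ is continuous, and
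\begin{equation}\label{M}
M(E)\leq(X-\ell)^2\quad\forall E\in\Sym\,,\qquad M(E)\leq(X-\ell)_+^2\quad\text{if }E\geq0\,.
\end{equation}

The function $\mathcal P_\ell$ is modelled on the planar integrand of Burkholder and \v Sver\'ak. The quasiconvexity of that integrand was proved by Guerra \cite{Gu} on symmetric matrices and by Agazzi {\it et al.}~\cite{Ag} in general, with extensions to higher dimension. We need the following version, which we regard as a variant of those results. Its proof imitates the stopping time argument for martingale transforms.

\begin{proposition}\label{prop:P}
Let $\ell,t>0$. Let $U\in\mathcal C_t$. Then $\langle\mathcal P_\ell(e(U))\rangle\leq3t^2$.
\end{proposition}
\begin{proof}
Let $X,Y,Z$ correspond to $E\equiv e(U)$. Let $\mathcal R$ be the Fourier multiplier on $\mathbb T$ with symbol $\sqrt{3/2}\,(|\xi|^{-2}\xi\otimes\xi-I/3)$ for $\xi\neq0$, and $0$ for $\xi=0$. For $\xi\neq0$ the symbol has norm $1$, and its scalar product with $\hat Z(\xi)$ is $\hat X(\xi)$. Thus, if $X'\in L^2(\mathbb T)$ and $Z'\equiv\mathcal RX'$, then
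\begin{equation}\label{pars}
\langle X'^2-|Z'|^2\rangle=\langle X'\rangle^2\,,\qquad\langle XX'-Z:Z'\rangle=3t\langle X'\rangle\,.
\end{equation}
Let $T(a,d)$ be the point of $[-d,d]$ nearest to $a$. It is $1$-Lipschitz in each variable. For $\kappa\in]0,1[$, the contraction principle gives a solution $X'\in L^2(\mathbb T)$ of
\[
X'=\ell+\kappa\,T\bigl(X-\ell,(\ell-|Z'|)_+\bigr)\,,\qquad Z'\equiv\mathcal RX'\,.
\]
Every difference quotient $\delta$ satisfies $\|\delta X'\|_{L^2}\leq\kappa\|\delta X\|_{L^2}+\kappa\|\delta X'\|_{L^2}$. Hence $X'$ and $Z'$ are of class $H^1$.

We claim that $|Z'|\leq\ell$. Let $N$ be the difference between $Z'$ and its projection on the ball of radius $\ell$. Then $N\in H^1$, and $\partial_iZ':\partial_iN\geq|\partial_iN|^2$ because the projection is monotone. Moreover, $\nabla N=0$ a.e.~on $\{|Z'|\leq\ell\}$, while $\nabla X'=0$ a.e.~on $\{|Z'|>\ell\}$, where $X'=\ell$. We test the identity $\Delta Z'=\sqrt{3/2}\,(D^2X'-\frac13\Delta X'I)$ with $N$ and integrate by parts once. The right hand side gives $0$, and thus $N$ is constant. If $N\neq0$, then $Z'$ is a nonzero constant, which contradicts $\langle Z'\rangle=0$. This proves the claim.

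Now let $a\equiv|X-\ell|$, $b\equiv Y-\ell$, and $d\equiv\ell-|Z'|\in[0,\ell]$. Then
\[
|Z-Z'|\geq|b+d|\,,\qquad(X-X')^2=(a-d)_+^2+O(1-\kappa)\,,
\]
uniformly on $\mathbb T$. If $a+b\leq0$, then $M(E)=0$ and $(a-d)_+\leq|b+d|$. If $a+b>0$, then $M(E)=a^2-b^2$ and $M(E)-(a-d)^2+(b+d)^2=2d(a+b)\geq0$. In both cases $M(E)\geq(X-X')^2-|Z-Z'|^2-O(1-\kappa)$, that is,
\[
3\mathcal P_\ell(E)\leq2(XX'-Z:Z')-(X'^2-|Z'|^2)+O(1-\kappa)\,.
\]
By \eqref{pars}, the mean of the right hand side is $6t\langle X'\rangle-\langle X'\rangle^2+O(1-\kappa)\leq9t^2+O(1-\kappa)$. We conclude by letting $\kappa$ tend to $1$.
\end{proof}

\section{A constrained Monge--Amp\`ere problem and a truncated determinant}\label{cubic}

We now introduce the continuous function
\[
\mathcal T(E)\equiv\min\{{\det}_+E,\ e_3\}\qquad\forall E\in\Sym\,.
\]
If $\mathcal T(E)\neq e_3$, then $e_3>0$ and $e_1e_2<1$. Hence $0\leq e_3-\mathcal T(E)\leq1$ and $|\mathcal T(E)|\leq|E|$.

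\v Sver\'ak \cite{Sv} bounded the mean of $\det_+$ of a Hessian from below. We need to bound the mean of $\mathcal T$ from above, for an arbitrary symmetric gradient. To do so we pair $e(U)$ with the cofactor matrix of the Hessian of a convex function. The combination of a Monge--Amp\`ere equation with the arithmetic-geometric mean inequality is familiar from transport proofs of the isoperimetric inequality (for the periodic setting, cf.~Serre \cite{Se}). The difficulty here is that the cofactor matrix must be bounded by a prescribed constant. The following lemma indicates which equation to solve.

\begin{lemma}\label{lem:EH}
Let $E,H\in\Sym$. Let $H\geq0$ and $\max\{\det H-\det_+E,\ h_1h_2-1\}=0$. Then
\[
\mathcal T(E)\leq\cof H:E-2\det H\,.
\]
\end{lemma}
\begin{proof}
By the trace inequality for symmetric matrices, the right hand side is at least
\[
R\equiv h_1h_2e_3+h_1h_3e_2+h_2h_3e_1-2h_1h_2h_3\,.
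\]
If $e_3\leq0$, then $h_3=0$ and $R=h_1h_2e_3\geq e_3$. Let now $e_3>0$. If $\det H=\det E$, the arithmetic-geometric mean inequality gives $R\geq\det E$. Otherwise $h_1h_2=1$ and $h_3\leq u^2e_3$, where $u\equiv\sqrt{e_1e_2}$, and we have $R\geq e_3+2h_3(u-1)$. If $u\geq1$, then $R\geq e_3$. If $u<1$, then
\[
R-\det E\geq e_3\bigl(1+2u^2(u-1)-u^2\bigr)=e_3(1-u)^2(1+2u)\geq0\,.\qedhere
\]
\end{proof}

We shall use three known facts on viscosity solutions. Let $G(x,H)$ be Lipschitz on $\R^3\times\Sym$, periodic in $x$, and such that $G(x,H+N)\geq G(x,H)+c_0\tr N$ for some $c_0>0$ and all $N\geq0$. Let $\mathcal M^+$ be a Pucci maximal operator such that $G(x,H+N)-G(x,H)\leq\mathcal M^+(N)$ for all $N\in\Sym$. A continuous function $\psi$ is a viscosity solution of $G(x,D^2\psi)=0$ if $G(x,D^2\zeta(x))\leq0$ whenever $\zeta\in C^2$ touches $\psi$ locally from below at $x$, and $G(x,D^2\zeta(x))\geq0$ whenever it touches from above.
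\begin{enumerate}
\item[(V1)] For each $\tau\in\R$ there is a unique $\bar G(\tau)\in\R$ such that $G(x,\tau I+D^2u)=\bar G(\tau)$ has a periodic viscosity solution, and $\bar G$ is continuous (Evans \cite[\S3]{Ev}). By looking at the extrema of $u$, one sees that $\bar G(\tau)$ lies between the minimum and the maximum of $G(\cdot,\tau I)$.
\item[(V2)] If $\psi$ is a viscosity solution of $G=0$ and $\zeta\in C^{1,1}$ touches $\psi$ locally from above at $x_0$, then $\operatorname{ess\,lim\,sup}_{x\to x_0}G(x,D^2\zeta(x))\geq0$ (Caffarelli, Crandall, Kocan, and \'Swi\c ech \cite[Prop.~2.9]{CCKS}).
\item[(V3)] A viscosity solution of $\mathcal M^+(D^2v)\geq0$ in $\R^3$ which attains its maximum is constant (Caffarelli and Cabr\'e \cite[Prop.~4.9]{CC}).
\end{enumerate}

\begin{proposition}\label{prop:MA}
Let $f\geq0$ be periodic and Lipschitz. Let $\epsilon\in]0,1[$. Then there exist $\tau\in]0,1[$ and a convex function $\psi$ of class $C^{1,1}$ such that $\psi-\frac\tau2|x|^2$ is periodic and such that $H\equiv D^2\psi$ satisfies
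\begin{equation}\label{MA}
\max\bigl\{\det H-f+\epsilon(\epsilon\tr H-1)\,,\ h_1h_2+\epsilon\tr H-1\bigr\}=0\qquad\text{a.e.}
\end{equation}
\end{proposition}
\begin{proof}
For $H\in\Sym$ we set $\hat h_i\equiv\min\{(h_i)_+,1/\epsilon\}$ and
\[
G(x,H)\equiv\max\bigl\{\hat h_1\hat h_2\hat h_3-f(x)+\epsilon(\epsilon\tr H-1)\,,\ \hat h_1\hat h_2+\epsilon\tr H-1\bigr\}\,.
\]
Then $G$ is as above, with $c_0=\epsilon^2$. If $H\geq0$ and $G(x,H)\leq0$, then $\tr H\leq1/\epsilon$, and thus $\hat h_i=h_i$. Since $G(x,0)<0<G(x,I)$, fact (V1) gives $\tau\in]0,1[$ and a viscosity solution $\psi$ of $G(x,D^2\psi)=0$ such that $\psi-\frac\tau2|x|^2$ is periodic.

It remains to prove that $\psi$ is convex and of class $C^{1,1}$, for then the equation holds at every point of twice differentiability. Following the idea of Alvarez, Lasry, and Lions \cite{ALL}, we show that the convex envelope $\phi\equiv\psi^{**}$ is a supersolution. Here $^*$ is the Legendre transform. A translation by a period changes $\psi$ by an affine function. Hence $\phi-\frac\tau2|x|^2$ is periodic, and $\psi^*-\frac1{2\tau}|\xi|^2$ is periodic with cell $\tau Q$.

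{\em Step 1.} Let $\mathcal K$ be the set of positive definite matrices whose eigenvalues $a_i$ satisfy
\[
\max_{i\neq j}\frac1{a_ia_j}+\epsilon\sum_{i}\frac1{a_i}\leq1\,.
\]
The left hand side is symmetric, convex, and decreasing in the eigenvalues. Thus $\mathcal K$ is convex (cf.~Davis \cite{Da}), closed, and stable under the addition of nonnegative matrices.

By Alexandrov's theorem, $\psi^*$ has a second order expansion at almost every $\xi$. Let $x$ and $A\geq0$ be its gradient and its Hessian at such a point, and let $\eta>0$. A quadratic polynomial $\zeta$ with Hessian $A+\eta I$ touches $\psi^*$ locally from above at $\xi$. For $x'$ close to $x$, the supremum which defines $\zeta^*(x')$ is attained close to $\xi$, and so $\psi(x')\geq\zeta^*(x')$. The supremum which defines $\psi^*(\xi)$ is attained, and every maximum point is a subgradient of $\psi^*$ at $\xi$, hence equals $x$. Therefore $\psi(x)=x\cdot\xi-\psi^*(\xi)=\zeta^*(x)$. Thus $\zeta^*$ touches $\psi$ from below at $x$, and $G(x,(A+\eta I)^{-1})\leq0$. It follows that $A+\eta I\in\mathcal K$, and then that $A\in\mathcal K$.

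The singular part of the measure $D^2\psi^*$ is nonnegative. Hence the mollifications of $\psi^*$ have their Hessians in $\mathcal K$ everywhere. They converge to $\psi^*$ uniformly, so their Legendre transforms converge to $\phi$ uniformly. These transforms are smooth and convex, and their Hessians satisfy
\begin{equation}\label{cap}
\cof H+\epsilon(\tr H)I\leq I\,.
\end{equation}
In particular, the Hessians are uniformly bounded. By the weak continuity of minors, $\phi$ is of class $C^{1,1}$ and $D^2\phi$ satisfies \eqref{cap} a.e.

{\em Step 2.} We show that $G(x,D^2\phi)\leq0$ a.e. Let $\phi$ be twice differentiable at $x$, and let \eqref{cap} hold there. If $\phi(x)=\psi(x)$, the inequality follows from $\phi\leq\psi$ and from the definition of viscosity solution. If $\phi(x)<\psi(x)$, then $(x,\phi(x))$ is a nontrivial convex combination of points of the graph of $\psi$, because $\psi$ is continuous and superlinear. Then $\phi$ is affine on an open segment through $x$, and $\det D^2\phi(x)=0$. By \eqref{cap} and $f\geq0$, both terms in the definition of $G$ are nonpositive.

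{\em Step 3.} Let $\zeta\in C^2$ touch $\psi-\phi$ from above at $x_0$. By Step 2, we have $G(x,D^2\phi+D^2\zeta)\leq\mathcal M^+(D^2\zeta)$ a.e. Hence (V2), applied to $\phi+\zeta$, gives $\mathcal M^+(D^2\zeta(x_0))\geq0$. By (V3), the periodic function $\psi-\phi$ is constant. It vanishes at a minimum point of $\psi$, and so $\psi=\phi$.
\end{proof}

\begin{theorem}\label{thm:T}
Let $t>0$. Let $U\in\mathcal C_t$. Then $\langle\mathcal T(e(U))\rangle\leq t^3$.
\end{theorem}
\begin{proof}
Let $E\equiv e(U)$, and let $\tau$, $H$ be given by Proposition \ref{prop:MA} with $f\equiv\det_+E$. The field $\cof H$ is symmetric and divergence free, and the minors of $H$ have the same means as those of $\tau I$. Hence
\begin{equation}\label{null}
\langle\cof H:E-2\det H\rangle=3\tau^2t-2\tau^3=t^3-(t-\tau)^2(t+2\tau)\leq t^3\,.
\end{equation}
Let $R_\epsilon\equiv\mathcal T(E)-\cof H:E+2\det H$. By \eqref{MA}, we have $0\leq\cof H\leq I$ and $0\leq\det H\leq f+1$. Thus $|R_\epsilon|\leq C$, with $C$ independent of $\epsilon$.

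We fix $L>0$. If $\epsilon$ is small enough, then $R_\epsilon\leq1/L$ a.e.~on $\{\tr H\leq L\}$. Indeed, otherwise a subsequence of the pairs $(E(x),H(x))$ would converge, as $\epsilon\to0$, to a pair which contradicts Lemma \ref{lem:EH}. Since $H\geq0$ and $\langle\tr H\rangle\leq3$, the set $\{\tr H>L\}$ has volume fraction at most $3/L$. By \eqref{null} we obtain $\langle\mathcal T(E)\rangle\leq t^3+(1+3C)/L$, and $L$ is arbitrary.
\end{proof}

\section{Some inequalities for symmetric matrices}\label{alg}

For $p\in[1/3,1]$ and $E\in\Sym$ we set
\[
\Phi(E)\equiv|E|^2+\gamma-2X+2\alpha S_2(E)+2\beta\det E\,.
\]
By \eqref{par}, for all $a\geq0$ we have
\begin{equation}\label{rays}
\begin{aligned}
\Phi(aI_1)&=(a-1)^2+\gamma-1\,,\\
\Phi(aI_2)&=2(1+\alpha)(a-y)^2+\gamma-2y\,,\\
\Phi(aI_3)&=(a-p)^2(3+6\alpha+2\beta a+4\beta p)\,.
\end{aligned}
\end{equation}
Now let $1/3<p<1$. We set $c\equiv(1-\alpha)y=2y-1\in]0,1]$ and
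\begin{align*}
g(E)&\equiv2X-2\alpha\mathcal P_{2y}(E)-2\min\{\beta\,{\det}_+E,\ ce_3\}\,,\\
g_\infty(E)&\equiv2X+\tfrac83(1-y)(Y-X)-2ce_3\,.
\end{align*}
The minimum equals $c\omega\mathcal T(E/\omega)$ with $\omega\equiv\sqrt{c/\beta}$. The function $g_\infty$ is convex and positively homogeneous of degree $1$, and $g-g_\infty$ is bounded and continuous. By Proposition \ref{prop:P} and Theorem \ref{thm:T},
\begin{equation}\label{gint}
\langle g(e(U))\rangle\geq6t-6\alpha t^2-2\beta t^3\qquad\forall U\in\mathcal C_t\,.
\end{equation}
In the following lemma we compare $g$ with the three terms of the energy.

\begin{lemma}\label{lem:g}
Let $p\in]1/3,1[$. Let $E\in\Sym$. Then the following inequalities hold.
\begin{enumerate}
\item[(i)] $g(E)\leq|E|^2+\gamma$.
\item[(ii)] $g(E)\leq k|E|^2+3/(k+2\alpha)$ for all $k\in[1,+\infty[$. Moreover, $g(0)=0$.
\item[(iii)] $g_\infty(a\odot\nu)\leq2|a|$ for all $a,\nu\in\R^3$ with $|\nu|=1$.
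\end{enumerate}
\end{lemma}
\begin{proof}
We begin with (i). Suppose first that the minimum in the definition of $g$ is $ce_3$. Let $n$ be a unit eigenvector of $E$ for $e_3$. Since $|E|^2+2\alpha S_2(E)=(1-\alpha)|E|^2+\alpha X^2$ and $(1+\alpha)y=1$, we have
\[
|E|^2+2y-2X+2\alpha S_2(E)+2ce_3=(1-\alpha)\bigl|E-y(I-n\otimes n)\bigr|^2+\alpha(X-2y)^2\,.
\]
Then (i) follows from $\gamma\geq2y$ and from the first inequality in \eqref{M}.

Otherwise $E$ is positive definite and the minimum is $\beta\det E$. By the second inequality in \eqref{M}, it suffices to prove that
\begin{equation}\label{pos}
\Phi(E)\geq\tfrac23\alpha(X-2y)_+^2\qquad\text{whenever }E\geq0\,.
\end{equation}
We fix $X$ and minimize $\Phi=X^2-2X+\gamma-2(1-\alpha)S_2+2\beta\det E$ over the nonnegative triples of eigenvalues with sum $X$. We choose a minimum point with as few nonzero entries as possible. Then its nonzero entries are equal. Indeed, if we vary two different nonzero entries with their sum fixed, then $\Phi$ is affine in their product, which can both increase and decrease. Hence $\Phi$ stays constant, and one of the entries could be made zero.

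Thus we need to check \eqref{pos} only for $E=aI_j$. By \eqref{rays}, for $j=1,2,3$ the value of $\Phi$ is at least
\[
(X-1)^2\,,\qquad\frac{1+\alpha}2(X-2y)^2\,,\qquad\frac{1+2\alpha}3(X-3p)^2\,,
\]
respectively. Since $\alpha\leq1\leq2y$, and since $3p\leq2y$ whenever $\alpha>0$, inequality \eqref{pos} follows.

Next we prove (ii). The equality $g(0)=0$ is clear. By \eqref{XY}, the minimum in the definition of $g$ is at least $c'(X-2Y)/3$, for some $c'\in\{0,c\}$. If $\mathcal P_{2y}(E)=S_2(E)$, then
\begin{align*}
3(g(E)-k|E|^2)&\leq2(3-c')X-(k+2\alpha)X^2+4c'Y-2(k-\alpha)Y^2\\
&\leq\frac{(3-c')^2}{k+2\alpha}+\frac{2c'^2}{k-\alpha}\leq\frac{(3-c')^2+3c'}{k+2\alpha}\leq\frac{9}{k+2\alpha}\,.
\end{align*}
Here we have used that $c(k+2\alpha)/(k-\alpha)\leq y(1+2\alpha)=2-y\leq3/2$. If instead $\mathcal P_{2y}(E)=\frac{4y}{3}(X-Y)$, then
\[
3(g(E)-k|E|^2)\leq2(4y-1-c')X-kX^2+4(2-2y+c')Y-2kY^2\leq A/k\,,
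\]
where $A=24y^2-24y+9$ if $c'=0$ and $A=4y^2+2$ if $c'=c$. In the two cases $9y-(2-y)A$ equals
\[
6(2y-1)(1-y)(3-2y)\qquad\text{and}\qquad(2y-1)(2y^2-3y+4)\,,
\]
and both are nonnegative. Hence $A\leq9/(1+2\alpha)$, and $A/k\leq9/(k+2\alpha)$.

To prove (iii), we may assume that $|a|=1$. The eigenvalues of $a\odot\nu$ are $0$ and $(X\pm1)/2$, where $X=a\cdot\nu$. Then $Y^2=(3+X^2)/4\leq1$, and
\[
g_\infty(a\odot\nu)\leq2X+(1-X)\bigl(\tfrac83(1-y)+c\bigr)=2X+(1-X)\frac{5-2y}{3}\leq2\,.\qedhere
\]
\end{proof}

\section{A lower bound for the effective conductivity}\label{lower}

We first extend the integral inequalities to temperature fields which jump across $\Gamma$.

\begin{lemma}\label{lem:jump}
Let $t>0$. Let $p\in]1/3,1[$. Let $U\in\mathcal A_t$. Then
\begin{align}
\langle g(e(U))\rangle+\langle g_\infty([U]\odot\nu)\rangle_\Gamma&\geq6t-6\alpha t^2-2\beta t^3\,,\label{gjump}\\
\langle\mathcal T(e(U))\rangle+\langle e_3([U]\odot\nu)\rangle_\Gamma&\leq t^3\,.\label{Tjump}
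\end{align}
\end{lemma}
\begin{proof}
The distributional symmetric gradient of $U$ is the measure $e(U)\,dx+[U]\odot\nu\,d\sigma$. Let $U_\delta\in\mathcal C_t$ be the mollifications of $U$. Since $g_\infty$ is convex and positively homogeneous, Jensen's inequality gives
\[
\langle g_\infty(e(U_\delta))\rangle\leq\langle g_\infty(e(U))\rangle+\langle g_\infty([U]\odot\nu)\rangle_\Gamma\,.
\]
Moreover, $e(U_\delta)\to e(U)$ a.e., and $g-g_\infty$ is bounded and continuous. Hence \eqref{gjump} follows from \eqref{gint} by dominated convergence. The same argument, with $-\mathcal T$ and $-e_3$ in place of $g$ and $g_\infty$, deduces \eqref{Tjump} from Theorem \ref{thm:T}.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $Q$, $\Sp$, $\lambda^\pm$, $\rho$ be as in \S\ref{introd}. Let $B_k$ be as in \eqref{B}. Then
\[
\lambda^*\geq\lambda^-B_k(m,r)\,.
\]
\end{theorem}
\begin{proof}
Let $p\in]1/3,1[$ and $t>0$. Let $U\in\mathcal A_t$ have finite energy. We have $|e(U)|\leq|DU|$ and $2|[U]|\leq|[U]|^2/\rho+\rho$. We apply statements (i), (ii), (iii) of Lemma \ref{lem:g} on $\Sm$, $\Sp$, $\Gamma$, respectively. Then \eqref{gjump} yields
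\[
\mathcal E[U]+\gamma m+\frac{3(1-m)}{k+2\alpha}+\rho s\geq6t-6\alpha t^2-2\beta t^3\,.
\]
By taking the infimum over $U$ and dividing by $3t^2$, we find $\lambda^*\geq b_k(p,t)$. By continuity, the same holds for $p=1/3$ and $p=1$.
\end{proof}

\section{Construction of dispersions of particles}\label{constr}

We consider finite families of pairs $(\mu_j,F_j)$, where $\mu_j\geq0$ and $F_j\geq0$ is a diagonal matrix. A {\em splitting} replaces a pair $(\mu,F)$ by $(\vartheta\mu,F')$ and $((1-\vartheta)\mu,F'')$, where $\vartheta\in[0,1]$, $F=\vartheta F'+(1-\vartheta)F''$, and $F'$, $F''$ differ in at most one entry. A {\em design} is a family obtained from $(1,tI)$ by finitely many splittings, together with a set $\mathcal J$ of {\em marked} indices. The marked pairs will be occupied by the matrix.

The trace, $S_2$, and the determinant are affine in each diagonal entry. Hence every design satisfies
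\begin{equation}\label{moments}
\sum\mu_j\tr F_j=3t\,,\qquad\sum\mu_jS_2(F_j)=3t^2\,,\qquad\sum\mu_j\det F_j=t^3\,.
\end{equation}
To a design we associate the numbers
\begin{equation}\label{mre}
m\equiv\sum_{j\in\mathcal J}\mu_j\,,\qquad3r\equiv\sum_{j\notin\mathcal J}\mu_j\tr F_j\,,\qquad\mathcal E_0\equiv\sum_{j\in\mathcal J}\mu_j|F_j|^2+3r\,.
\end{equation}

We say that $\Sp$ is a {\em cubic dispersion} if its cell is a cube, if it consists of finitely many open boxes per cell with pairwise disjoint closures, and if it is invariant under the symmetry group of the cube. Its effective conductivity matrix is then $\lambda^*I$. In a sequence of geometries we allow the cell to vary.

\begin{proposition}\label{prop:constr}
Let $\lambda^-=1$. Let $\rho>0$. Let $t$, $m$, $r$, $\mathcal E_0$ correspond to a design with $0<m<1$. Then there exist cubic dispersions $\Sp_n$ and fields $U_n\in\mathcal A_t$ such that $DU_n^+=0$ and
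\[
m_n\to m\,,\qquad\rho s_n\to3r\,,\qquad\mathcal E[U_n]\to\mathcal E_0\,.
\]
\end{proposition}
\begin{proof}
We first realize a single matrix $F=\mathrm{diag}(d_1,d_2,d_3)\geq0$ by particles separated by thin films. For $\xi\in\R$, let $D(\xi)$ be the distance of $\xi$ from the odd multiples of $\rho$. For $\delta>0$ small we set
\[
P_F\equiv\{x\in\R^3:\ D(d_ix_i)>\delta\ \text{ for }i=1,2,3\}\,.
\]
This is an array of bricks, bars, or plates, or the whole space if $F=0$. Let $\zeta^+(\xi)$ be the even multiple of $\rho$ nearest to $\xi$. Let $\zeta^-$ be the continuous function which equals the nearest odd multiple of $\rho$ where $D\leq\delta$, equals $\zeta^+$ where $D\geq\sqrt\delta$, and is affine on the remaining intervals. We set $v^\pm(x)\equiv(\zeta^\pm(d_ix_i))_{i=1,2,3}$. Then $v^+$ is locally constant on $P_F$, $v^-$ is Lipschitz, and $v^\pm-Fx$ is bounded.

Per unit volume, the complement of $P_F$ has measure $O(\delta)$, and $\partial P_F$ has area $\tr F/\rho+O(\delta)$. In the complement of $P_F$, we have $Dv^-\neq0$ only if $\delta<D(d_ix_i)<\sqrt\delta$ and $D(d_jx_j)\leq\delta$ for two different indices. This set has measure $O(\delta^{3/2})$, and $|Dv^-|^2=O(1/\delta)$. On $\partial P_F$ the jump $|v^--v^+|$ is bounded, and it equals $\rho$ outside a set of area $O(\sqrt\delta)$. Hence the energy per unit volume is $\tr F+O(\sqrt\delta)$.

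Now let $O\equiv\{0<x_1<x_2<x_3<1\}$ and $\eta>0$. A splitting is realized by a fine sawtooth function of one coordinate, multiplied by a cut-off function (cf., {\it e.g.}, Dacorogna \cite[Lem.~3.11]{Dac}). By iteration, we obtain a Lipschitz map $W$ on $O$ with the following properties. It equals $tx$ on $\partial O$, its gradient is bounded independently of $\eta$, and $DW=F_j$ on pairwise disjoint sets $O_j$. Each $O_j$ is a finite union of disjoint open boxes parallel to the axes, with volume fraction within $\eta$ of $\mu_j$.

We dilate by a large factor $L$ and set $W_L(x)\equiv LW(x/L)$. For each box $K$ of $LO_j$ with $j\notin\mathcal J$, let $K'$ be the set of its points at distance greater than $1$ from $\partial K$, and let $\chi\equiv\min\{1,\mathrm{dist}(\cdot,\partial K)\}$. We place particles on $P_{F_j}\cap K'$, and in $K$ we set
\[
U^+\equiv W_L+v^+-F_jx\,,\qquad U^-\equiv W_L+\chi(v^--F_jx)\,.
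\]
Then $DU^+=0$. The rest of $LO$ is occupied by the matrix, and there we set $U^-\equiv W_L$. For fixed $\delta$ and $\eta$, the boundary layers of the boxes contribute $O(L^2)$ to the volume, to the area, and to the energy.

The images of $LO$ under the $48$ symmetries $R$ of the cube $]-L,L[^3$ tile that cube. We extend the geometry by these symmetries, and the field by the rule $U(Rx)=RU(x)$. This is consistent because $U=tx$ on $\partial(LO)$. Finally, we extend the geometry and $U-tx$ periodically. We obtain the statement by letting first $L\to+\infty$, then $\delta\to0$, and then $\eta\to0$.
\end{proof}

\section{Optimality theorems for the effective conductivity}\label{opt}

We can now answer question \eqref{question} for ideally conducting inclusions.

\begin{theorem}\label{thm:opt}
Let $\lambda^-,\rho,s\in]0,+\infty[$. Let $m\in]0,1[$. Let $r\equiv\lambda^-\rho s/3$. Then there exist cubic dispersions $\Sp_n$ with $m_n\to m$ and $s_n\to s$ such that the following statements hold.
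\begin{enumerate}
\item[(i)] If $k=+\infty$, then $\lambda^*_n\to\lambda^-B_\infty(m,r)$. Moreover, $B_\infty$ satisfies \eqref{explicit}.
\item[(ii)] If $k\in[1,+\infty[$, then
\[
\limsup_{n\to\infty}\frac{\lambda^*_n}{\lambda^-}\leq B_k(m,r)+\frac{9(1-m)}{k(m+3r)^2}\,.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We say that a design is {\em adapted} to $p$ if
\[
\Phi(F_j)=0\quad\forall j\in\mathcal J\,,\qquad\alpha S_2(F_j)+\beta\det F_j=0\quad\forall j\notin\mathcal J\,.
\]
For such a design, \eqref{mre} and \eqref{moments} give
\[
\mathcal E_0+\gamma m+3r=\sum\mu_j\bigl(2\tr F_j-2\alpha S_2(F_j)-2\beta\det F_j\bigr)=6t-6\alpha t^2-2\beta t^3\,,
\]
that is, $\mathcal E_0=3t^2b_\infty(p,t)$. Thus the dispersions of Proposition \ref{prop:constr} satisfy $\limsup\lambda_n^*\leq b_\infty(p,t)$ for every $k$. If $k=+\infty$, then Theorem \ref{thm:lower} and the lower semicontinuity of $B_\infty$ give $\liminf\lambda_n^*\geq B_\infty(m,r)$. Therefore
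\begin{equation}\label{attain}
\lim_{n\to\infty}\lambda_n^*=B_\infty(m,r)=b_\infty(p,t)=\mathcal E_0/(3t^2)\,.
\end{equation}
It remains to find an adapted design for each pair $(m,r)$.

Let first $r\geq r_1$. We set $t\equiv m+r\geq m^{1/3}$. We split each diagonal entry of $tI$ into the value $1$, with weight $m^{1/3}$, and the value $(t-m^{1/3})/(1-m^{1/3})$. We mark the pair $(m,I)$ which results from the first choice in all three entries. This design is adapted to $p=1$ and has the required values of $m$ and $r$. Since $\mathcal E_0=3t$, we obtain the first line of \eqref{explicit}.

Let now $r\leq r_1$. If $0<a\leq a'$, then to {\em raise} $aI_j$ to the level $a'$ means to split each of its nonzero entries into $a'$ and $0$, with weights $a/a'$ and $1-a/a'$. Given $p\in[1/3,1]$, $\theta\in]0,1[$, and $z_1,z_2\in[0,1]$, we set $t\equiv\theta p$ and proceed as follows.
\begin{enumerate}
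\item[(a)] We raise $tI$ to the level $p$ and we mark $pI_3$.
\item[(b)] We raise a fraction $z_2$ of each $pI_2$ to the level $y$ and we mark the resulting matrices $yI_2$.
\item[(c)] We raise a fraction $z_1$ of each matrix of rank one obtained in (a) and (b) to the level $1$, and we mark the resulting matrices $I_1$.
\end{enumerate}
We let $(p,z_2,z_1)$ run along the continuous path made of the four arcs
\[
(1,0,0)\to(p_*,0,0)\to(p_*,1,0)\to(1/3,1,0)\to(1/3,1,1)\,,
\]
on each of which only one parameter varies.

All these designs are adapted. Indeed, $z_2>0$ implies $\gamma=2y$, and $z_1>0$ implies $\gamma=1$, so that $\Phi$ vanishes at the marked matrices by \eqref{rays}. The unmarked matrices have rank at most two. If $\alpha>0$, then $z_2=1$ and they have rank at most one.

The total marked weight is
\[
\theta^3+3\theta^2(1-\theta)a_2+3\theta(1-\theta)^2a_1\,,
\]
where $(a_2,a_1)$ equals $(z_2p^2/y^2,0)$ on the first three arcs and $((4+2z_1)/9,z_1/3)$ on the last. Since $0\leq a_1\leq a_2\leq1$, this polynomial increases strictly from $0$ to $1$ on $[0,1]$. Thus it equals $m$ for a unique $\theta$, which varies continuously along the path. So does the corresponding value of $r$. At the initial point we have $\theta=m^{1/3}$ and $r=r_1$. At the final point all the unmarked matrices vanish, and $r=0$. Hence every $r\in]0,r_1]$ is attained, and \eqref{attain} always holds.

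On the first arc we have $\theta=m^{1/3}$, $r=t-mp=pr_1$, and $\mathcal E_0=3mp^2+3r$. This gives the second line of \eqref{explicit}. On the last arc all the marked matrices have trace $1$. Hence $\theta=3t=m+3r$ and $b_\infty(1/3,t)=1/t-2$. At the beginning of that arc we have $m=\theta^2(4-\theta)/3$. This gives the third line of \eqref{explicit} and completes the proof of (i).

In all our designs the marked matrices have trace at least $1$, and thus $3t\geq m+3r$. Since $b_\infty(p,t)\leq b_k(p,t)+(1-m)/(kt^2)$, statement (ii) follows.
\end{proof}

For a finite contrast, we determine when the bound given by $p=1$ is the answer to \eqref{question}.

\begin{theorem}\label{thm:finite}
Let $\lambda^-,\rho,s,m,r$ be as in Theorem \ref{thm:opt}. Let $k\in]1,+\infty[$. Then there exists a sequence of geometries with
\[
m_n\to m\,,\qquad s_n\to s\,,\qquad\frac{\lambda_n^*}{\lambda^-}\to\Bigl(m+\frac{1-m}k+r\Bigr)^{-1}
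\]
if and only if $r\geq(1-1/k)(m^{1/3}-m)$. In this case one can take cubic dispersions, and the limit equals $B_k(m,r)$.
\end{theorem}
\begin{proof}
Let $d\equiv1-1/k$. For $U\in\mathcal A_t$ we have $\langle\tr DU\rangle+\langle[U]\cdot\nu\rangle_\Gamma=3t$. Hence
\begin{equation}\label{rem}
\begin{split}
\mathcal E[U]&-6t+3\Bigl(m+\frac{1-m}k+r\Bigr)\\
&=\bigl\langle k1_{\Sp}|DU-I/k|^2+1_{\Sm}|DU-I|^2\bigr\rangle+\frac1\rho\bigl\langle|[U]-\rho\nu|^2\bigr\rangle_\Gamma\equiv\mathcal N[U]\,.
\end{split}
\end{equation}
If $DU^+=0$, the same identity holds for $k=+\infty$, without the terms which contain $k$.

Assume that a sequence as in the statement exists. We set $t_n\equiv m_n+(1-m_n)/k+r_n$. By \eqref{rem}, there exist $U_n\in\mathcal A_{t_n}$ with $\mathcal N[U_n]\to0$. The fields $V_n\equiv(U_n-x/k)/d$ belong to $\mathcal A_{m_n+r_n/d}$ and satisfy
\[
\bigl\langle|DV_n-1_{\Sm_n}I|^2\bigr\rangle\to0\,,\qquad\bigl\langle|[V_n]-\rho\nu/d|^2\bigr\rangle_{\Gamma_n}\to0\,.
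\]
The function $\mathcal T$ is continuous and of linear growth, with $\mathcal T(I)=1$ and $\mathcal T(0)=0$. The function $e_3$ is Lipschitz and vanishes at the positive multiples of $\nu\odot\nu$. Thus we can pass to the limit in \eqref{Tjump} for $V_n$, and we find $m\leq(m+r/d)^3$. This is the stated condition.

Conversely, let $r/d\geq r_1$. We apply Proposition \ref{prop:constr}, with resistivity $\rho/d$, to the first design in the proof of Theorem \ref{thm:opt} for the pair $(m,r/d)$. We obtain cubic dispersions with $m_n\to m$ and $s_n\to s$, and fields $V_n\in\mathcal A_{m+r/d}$ whose energies tend to $3(m+r/d)$. Hence the remainder $\mathcal N'[V_n]$ in \eqref{rem}, computed with $k=+\infty$ and resistivity $\rho/d$, tends to $0$.

The fields $U_n\equiv x/k+dV_n$ belong to $\mathcal A_t$ with $t=m+(1-m)/k+r$, and $\mathcal N[U_n]\leq\mathcal N'[V_n]$. Thus $\mathcal E[U_n]\to3t$ and $\limsup\lambda^*_n\leq1/t$. On the other hand, Theorem \ref{thm:lower} gives $\liminf\lambda^*_n\geq B_k(m,r)\geq b_k(1,t)=1/t$.
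\end{proof}

\section{Concluding remarks and extensions}\label{conrem}

Theorem \ref{thm:lower} also gives information on the dilute limit. Let the cell contain a single inclusion, equal to a translate of $\epsilon\Omega$, and let $\epsilon/\rho(\epsilon)$ tend to $r_*\in]0,+\infty[$. Under the assumptions of \cite{DaMu}, we have $\lambda^{\mathrm{eff}}=\lambda^-I+\epsilon^3\Lambda[\epsilon,\epsilon/\rho(\epsilon)]$ with $\Lambda$ real analytic. We take $t=p$ in \eqref{B}, use the equality $\Phi(pI)=0$, and let $\epsilon$ tend to $0$. We obtain
\[
\frac{|Q|}{3\lambda^-}\tr\Lambda[0,r_*]\geq\max_{p\in[1/3,1]}\frac1{p^2}\biggl(\Bigl(\frac\gamma3-\frac1{k+2\alpha}\Bigr)|\Omega|-\frac{\lambda^-}{3r_*}|\partial\Omega|\biggr)\,.
\]
Thus the trace of the leading coefficient in \cite{DaMu} is bounded from below in terms of the volume and the area of the inclusion.

Three problems remain open. The first is the exact answer to \eqref{question} for finite $k$ and $r<(1-1/k)r_1$. There $B_k$ is not always optimal. Indeed, if $(1-1/k)r_1>r\geq r_1-(1-m)/k$, then \eqref{wiener} can be improved by Theorem \ref{thm:finite}, whereas the values $p\geq p_*$ in \eqref{B} do not improve it. For $k$ large, the remaining values of $p$ do not improve it either. The proof of Theorem \ref{thm:finite} suggests using superpositions of translates of $\mathcal T$. The second problem is to describe all the attainable anisotropic matrices $\lambda^{\mathrm{eff}}$. The third is to find the analogue of \eqref{B} in dimension greater than three, where minors of higher order appear.

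\end{document}
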